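# A short proof of the Chern-Gauss-Bonnet formula for the renormalized volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the formula of Chang, Qing and Yang relating the renormalized volume of an even dimensional conformally compact Einstein manifold to its Euler characteristic. The convergent integrand is obtained by applying shifted Laplacians to the terms of the Euler density. The same computation, made one dimension higher, shows that this integrand is a pointwise conformal invariant.

## 0. Introduction

The renormalized volume of a conformally compact Einstein manifold was related to the Euler characteristic by Anderson [A] in dimension four, and by Epstein [E] for hyperbolic metrics. Chang, Qing and Yang [CQY, Theorem 3.6] extended these results to every even dimension. They showed that the Euler characteristic is a fixed multiple of the renormalized volume plus a convergent integral of contractions of the Weyl tensor and its covariant derivatives. Their proof uses scattering theory, the $Q$-curvature, and Alexakis' decomposition of global conformal invariants [Al].

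Case, Khaitan, Lin, Tyrrell and Yuan [CKLTY] later gave a proof which avoids [Al] and identifies the integrand. It has three ingredients. The first is Albin's renormalized Gauss-Bonnet theorem [Ab]. The second is the vanishing of the renormalized integral of every natural divergence. The third is a calculus of "straight" invariants of the ambient metric, which replaces each term of the Euler density by a conformal invariant of the critical weight. Convergence is then deduced from conformal invariance.

In this note we obtain the convergence directly. In dimension $n+1$, with $x$ a defining function of the boundary, the operator $1+\Delta/(s(n-s))$ removes the leading term of a function that decays like $x^s$, and it alters the function only by a Laplacian. Finitely many such steps make the nonconstant part of the Euler density integrable. One short lemma (Lemma 3.1) thus replaces the second and third ingredients above, and of the first we need only the expansion of a determinant.

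In section 1 we recall the two facts that the proof uses: the expansion of the metric by which the renormalized volume is defined, and Chern's formula for a compact manifold with boundary. In section 2 we treat the boundary term, which settles dimension four. In section 3 we prove the theorem in all even dimensions. Section 4 is not needed for the formula. There we apply Lemma 3.1 once more to show that the integrand is the value of a pointwise conformal invariant, as it is in [CQY] and [CKLTY].

Several parts of the argument come from earlier work. The integrand agrees with that of [CKLTY], where the same shifted Laplacians arise from the ambient Laplacian. The expansion (1.6) of the Euler density, and the use of parity to discard Chern's boundary term, are in [Ab]. Removing the terms of an expansion one by one with indicial factors is a standard device (see [GZ]). In the physics literature, [AABOR] checks by explicit expansion that Laplacians of Weyl polynomials cancel the divergences in dimension eight. Anastasiou [An] derives the shifted Laplacians in all even dimensions from a restricted Weyl symmetry, and appeals to [CKLTY] for finiteness.

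## 1. The renormalized volume and the Euler density

Throughout, $n=2k-1$ is odd and $\Delta=\nabla^i\nabla_i$. The symbol $O(x^p)$ denotes $x^p$ times a function or tensor that is smooth up to $x=0$.

Let $X^{n+1}$ be the interior of a compact manifold with boundary $M$, and let $g$ be a conformally compact Einstein metric on $X$. This means that $\mathrm{Ric}_g=-ng$ and that $x^2g$ extends to a smooth metric up to $M$ for a defining function $x$. We recall the following from [G, §§2–3]. Each metric $\hat g$ in the conformal infinity determines a defining function $x$ and a collar of $M$ on which

$$g=x^{-2}(dx^2+g_x),\qquad g_0=\hat g. \tag{1.1}$$

This normal form is constructed locally, and it exists for every asymptotically hyperbolic metric. The Einstein equation gives

$$g_x=\hat g+g^{(2)}x^2+g^{(4)}x^4+\cdots+g^{(n-1)}x^{n-1}+g^{(n)}x^n+O(x^{n+1}),\qquad \operatorname{tr}_{\hat g}g^{(n)}=0, \tag{1.2}$$

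where only even powers precede $x^n$. The renormalized volume $V=V(X,g)$ is defined by

$$\operatorname{Vol}_g(\{x>\epsilon\})=c_0\epsilon^{-n}+c_2\epsilon^{2-n}+\cdots+c_{n-1}\epsilon^{-1}+V+o(1). \tag{1.3}$$

We write $\delta^{i_1\dots i_p}_{j_1\dots j_p}=\det(\delta^{i_a}_{j_b})$. Curvature tensors always carry two upper and two lower indices, so that the unit sphere has $R^{pq}_{ij}=\delta^{pq}_{ij}$. For such a tensor $T$, in any dimension, put $\operatorname{Pf}_0(T)=1$ and

$$\operatorname{Pf}_\ell(T)=\frac1{4^\ell\,\ell!}\,\delta^{i_1\dots i_{2\ell}}_{j_1\dots j_{2\ell}}\,T^{j_1j_2}_{i_1i_2}\cdots T^{j_{2\ell-1}j_{2\ell}}_{i_{2\ell-1}i_{2\ell}} .$$

No orientation enters this definition. The Euler density in dimension $2k$ is $E=(2\pi)^{-k}\operatorname{Pf}_k(R)$.

**Theorem 1.1** (Chern [C]). *Let $Y^{n+1}$ be a compact Riemannian manifold whose boundary has shape operator $S$ and intrinsic curvature tensor $K$. Then*

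$$\chi(Y)=\int_Y E\,dv+\int_{\partial Y}B\,d\sigma, \tag{1.4}$$

*where, for constants $b_p$ depending only on $n$ and $p$,*

$$B=\sum_{p=0}^{k-1}b_p\,\delta^{i_1\dots i_n}_{j_1\dots j_n}\,K^{j_1j_2}_{i_1i_2}\cdots K^{j_{2p-1}j_{2p}}_{i_{2p-1}i_{2p}}\,S^{j_{2p+1}}_{i_{2p+1}}\cdots S^{j_n}_{i_n}. \tag{1.5}$$

Chern writes $B$ with the curvature of $Y$ in place of $K$, and the Gauss equation converts his expression into (1.5). The nonorientable case follows by passing to the double cover. The values of the $b_p$ will play no role.

For our Einstein metric, $R^{pq}_{ij}=W^{pq}_{ij}-\delta^{pq}_{ij}$, where $W$ is the Weyl tensor ($W=0$ if $n=1$). Substitute this in $E$ and use the binomial theorem. Each factor $\delta^{pq}_{ij}$ contributes a factor $2$ and contracts two pairs of indices. In dimension $2k$, contracting $2k-2\ell$ pairs in the delta of rank $2k$ gives $(2k-2\ell)!$ times the delta of rank $2\ell$. Since $W$ is trace-free, $\operatorname{Pf}_1(W)=0$. Hence

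$$E=a_0+\sum_{\ell=2}^{k}a_\ell\operatorname{Pf}_\ell(W),\qquad a_\ell=(-1)^{k-\ell}\,\frac{(n-2\ell)!!}{(2\pi)^k}, \tag{1.6}$$

with $(-1)!!=1$. In particular

$$a_0=(-1)^k\frac{n!!}{(2\pi)^k}=(-1)^{\frac{n+1}2}\,\frac{\Gamma(\frac{n+2}2)}{\pi^{\frac{n+2}2}}. \tag{1.7}$$

## 2. The boundary term and the formula for $n=3$

Consider a function or a family of tensors on a collar, smooth up to $x=0$. We call it *even mod $x^p$* if its Taylor series in $x$ contains no odd power of degree less than $p$. This property is preserved by sums, products, inverses, square roots of positive functions, tangential derivatives, and $x\partial_x$. By (1.2), $g_x$ is even mod $x^n$.

Let $\mathcal F$ be the algebra of functions that are even mod $x^{n+2}$, that is, those in which none of $x,x^3,\dots,x^n$ occurs. We use two remarks.

(i) *If $f$ is even mod $x^n$, and $u\in\mathcal F$ is $O(x^2)$, then $fu\in\mathcal F$.* This follows by multiplying the Taylor series.

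(ii) *Let $A$ be a family of endomorphisms which is even mod $x^n$, with $A|_{x=0}=\mathrm{Id}$. If the coefficient $A_n$ of $x^n$ is trace-free, then $\det A\in\mathcal F$.* Indeed, $\det A$ is even mod $x^n$, and its coefficient of $x^n$ is $\operatorname{tr}A_n$.

We apply Theorem 1.1 to the domains $\{x\ge\epsilon\}$ in $(X,g)$, and regard their boundary integrands as a single function $B$ on the collar.

**Lemma 2.1.** *The functions $J=(\det \hat g^{-1}g_x)^{1/2}$ and $B$ belong to $\mathcal F$.*

*Proof.* For $J$, apply (ii) to $\hat g^{-1}g_x$. The level sets of $x$ have metric $x^{-2}g_x$ and outward unit normal $-x\partial_x$, so

$$K=x^2R(g_x),\qquad S=\mathrm{Id}-\tfrac12\,g_x^{-1}\,x\partial_xg_x .$$

Both $R(g_x)$ and $S$ are even mod $x^n$. The terms of (1.5) with $p\ge1$ contain the factor $x^2$, so they lie in $\mathcal F$ by (i). The term with $p=0$ is a multiple of $\det S$. It lies in $\mathcal F$ by (ii), since the coefficient of $x^n$ in $S$ is $-\frac n2\,\hat g^{-1}g^{(n)}$. ∎

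**Lemma 2.2.** *Suppose that $E=a_0+\mathcal W-\Delta\Phi$, where $\mathcal W$ and $\Phi$ are smooth on $X$, and that $\mathcal W=O(x^{n+1})$ and $\Phi\in\mathcal F$ on the collar. Then $\mathcal W$ is absolutely integrable, and*

$$\chi(X)=a_0V+\int_X\mathcal W\,dv_g .$$

*Proof.* Integrability follows from $dv_g=x^{-n-1}J\,dx\,dv_{\hat g}$. For small $\epsilon$ the domain $\{x\ge\epsilon\}$ is a deformation retract of $X$. So (1.4) and the divergence theorem give

$$\chi(X)=a_0\operatorname{Vol}_g(\{x>\epsilon\})+\int_{\{x>\epsilon\}}\mathcal W\,dv_g+\epsilon^{-n}\int_M\big[(B+x\partial_x\Phi)J\big]_{x=\epsilon}\,dv_{\hat g}.$$

By Lemma 2.1 the function in brackets lies in $\mathcal F$, so it has no $x^n$ term. The last summand is therefore a linear combination of negative powers of $\epsilon$, plus $o(1)$. Now insert (1.3) and compare constant terms. ∎

When $n=3$, the only nonconstant term in (1.6) is a multiple of $\operatorname{Pf}_2(W)=\frac18|W|^2$, where $|W|^2=W_{ijpq}W^{ijpq}$. This is $O(x^4)$ by the conformal covariance of $W$. Lemma 2.2 with $\Phi=0$ gives the formula of [A]:

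$$\chi(X^4)=\frac3{4\pi^2}V+\frac1{32\pi^2}\int_X|W|^2\,dv_g .$$

When $n=1$, the lemma applies with $\mathcal W=\Phi=0$. From now on we may assume $n\ge3$.

## 3. The formula in all even dimensions

For $\ell<k$ the term $\operatorname{Pf}_\ell(W)$ need not be integrable. The next lemma improves its decay. In this section we use it only for $G=g$ and $d=n$; the case $d=n+1$ will serve in section 4. Put

$$\mathcal F_j=\{u\in\mathcal F:\ u=O(x^{2j})\}.$$

**Lemma 3.1.** *Let $G=x^{-2}(dx^2+h_x)$, where $h_x$ is a family of metrics on a manifold of dimension $d\ge3$, even mod $x^n$. Then*

(a) *$\operatorname{Pf}_\ell(W_G)\in\mathcal F_\ell$ for $2\le\ell\le k$;*

(b) *$\Delta_G+2j(d-2j)$ maps $\mathcal F_j$ into $\mathcal F_{j+1}$ for $2\le j\le k-1$.*

*Proof.* (a) Let $\bar G=dx^2+h_x$. Conformal covariance gives $W_G=x^2W_{\bar G}$, so

$$\operatorname{Pf}_\ell(W_G)=x^{2\ell}\operatorname{Pf}_\ell(W_{\bar G})=O(x^{2\ell}). \tag{3.1}$$

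Replace $h_x$ by its Taylor polynomial of degree $n-1$. Curvature involves two derivatives of the metric, so $W_{\bar G}$ changes by $O(x^{n-2})$. As $\ell\ge2$, the function (3.1) changes by $O(x^{n+2})$. After the replacement, $x\mapsto-x$ is an isometry of $\bar G$, so (3.1) is even in $x$.

(b) We have

$$\Delta_G+2j(d-2j)=(x\partial_x-d+2j)(x\partial_x-2j)+\tfrac12\operatorname{tr}(h_x^{-1}x\partial_xh_x)\,x\partial_x+x^2\Delta_{h_x}. \tag{3.2}$$

Let $u\in\mathcal F_j$. Since $2j+1\le n$, we have $u=u_{2j}x^{2j}+O(x^{2j+2})$. The first term on the right of (3.2) preserves $\mathcal F$ and annihilates $u_{2j}x^{2j}$, so it sends $u$ into $\mathcal F_{j+1}$. The other two terms are built from $x\partial_x$ and tangential derivatives, with coefficients that are $O(x^2)$ and even mod $x^n$. By (i), they also send $u$ into $\mathcal F_{j+1}$. ∎

**Theorem 3.2** ([CQY, Theorem 3.6]). *Let $(X^{n+1},g)$ be a conformally compact Einstein manifold with $n=2k-1$ odd. Set*

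$$\mathcal W_{n+1}=\sum_{\ell=2}^{k}a_\ell\prod_{j=\ell}^{k-1}\Big(1+\frac{\Delta}{2j(n-2j)}\Big)\operatorname{Pf}_\ell(W), \tag{3.3}$$

*where an empty product is the identity. Then $\mathcal W_{n+1}$ is a universal linear combination of complete contractions of the Weyl tensor and its covariant derivatives. It is absolutely integrable, and*

$$\int_X\mathcal W_{n+1}\,dv_g+(-1)^{\frac{n+1}2}\,\frac{\Gamma(\frac{n+2}2)}{\pi^{\frac{n+2}2}}\,V(X,g)=\chi(X). \tag{3.4}$$

*Proof.* The first assertion follows from the Leibniz rule.

Start from $\operatorname{Pf}_\ell(W)\in\mathcal F_\ell$ and apply the factors in (3.3) in the order $j=\ell,\dots,k-1$. By Lemma 3.1 with $d=n$, the factor with index $j$ takes a function $u\in\mathcal F_j$ into $\mathcal F_{j+1}$. In doing so it adds to $u$ the Laplacian of $u/(2j(n-2j))$, which is smooth on $X$ and lies in $\mathcal F$. Summing over $\ell$ and using (1.6), we obtain

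$$\mathcal W_{n+1}\in\mathcal F_k,\qquad \mathcal W_{n+1}=E-a_0+\Delta\Phi\quad\text{with }\Phi\in\mathcal F .$$

Since $2k=n+1$, Lemma 2.2 applies, and (1.7) gives (3.4). ∎

For example,

$$\mathcal W_6=\frac1{8\pi^3}\Big(\operatorname{Pf}_3(W)-\frac18|W|^2-\frac1{32}\Delta|W|^2\Big).$$

Taking $W=0$ in Theorem 3.2 recovers the hyperbolic case.

**Corollary 3.3** ([E]). *If $(X^{n+1},g)$ is conformally compact and hyperbolic, with $n$ odd, then*

$$V(X,g)=(-1)^{\frac{n+1}2}\,\frac{\pi^{\frac{n+2}2}}{\Gamma(\frac{n+2}2)}\,\chi(X).$$

## 4. Conformal invariance of the integrand

To see that (3.3) is the value of a conformal invariant, we regard a manifold of dimension $m=n+1=2k$ as a conformal infinity in its own right. This way of producing invariants goes back to Fefferman and Graham [FG]; see also [BD]. The computation below is the counterpart, for Poincaré metrics, of the ambient computation in [CKLTY]. The only further input is the formal version of (1.2) for an even dimensional boundary.

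**Theorem 4.1** ([FG, Chapter 4]; see also [G, §2]). *Let $m\ge4$ be even. To each $m$-dimensional metric $h$ there are associated symmetric tensors $h^{(2)},h^{(4)},\dots,h^{(m-2)}$, given by universal polynomials in $h$, $h^{-1}$, the curvature and its covariant derivatives, with the following property. If $h_r$ is a smooth family of metrics with $h_0=h$, then $G=r^{-2}(dr^2+h_r)$ satisfies*

$$\mathrm{Ric}_G+mG=O(r^{m-2}) \tag{4.1}$$

*if and only if $h_r=h+h^{(2)}r^2+\cdots+h^{(m-2)}r^{m-2}+O(r^m)$.*

**Theorem 4.2.** *There is a scalar Riemannian invariant $\mathcal I$ of $m$-dimensional metrics such that $\mathcal I(e^{2w}h)=e^{-mw}\,\mathcal I(h)$ for all $h$ and $w$, and $\mathcal I(g)=\mathcal W_{n+1}$ whenever $\mathrm{Ric}_g=-ng$.*

*Proof.* Given $h$, choose $G$ as in Theorem 4.1 satisfying (4.1), and put

$$U=\sum_{\ell=2}^{k}a_\ell\prod_{j=\ell}^{k-1}\frac{\Delta_G+2j(m-2j)}{2j(n-2j)}\;\operatorname{Pf}_\ell(W_G).$$

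Lemma 3.1 with $d=m$ gives $U\in\mathcal F_k$. We define $\mathcal I(h)$ by

$$U=\mathcal I(h)\,r^m+O(r^{m+1}). \tag{4.2}$$

By (3.1) and (3.2), changing $h_r$ by $O(r^m)$ changes $U$ by $O(r^{m+2})$. Thus $\mathcal I(h)$ depends only on $h$. The same two formulas express it as a universal polynomial in $h$, $h^{-1}$ and the coordinate derivatives of $h$. Its definition does not involve coordinates, so it is a scalar Riemannian invariant.

Now put the same metric $G$ in the normal form (1.1) relative to $e^{2w}h$. The new defining function is $\tilde r=e^wr+O(r^2)$. Neither the condition (4.1) nor the function $U$ depends on the choice of normal form. Hence (4.2) gives $\mathcal I(e^{2w}h)\,e^{mw}=\mathcal I(h)$.

Finally suppose that $h=g$ with $\mathrm{Ric}_g=-ng$. Set $r=2e^{-t}$ and $\rho=1/\cosh t$, and take

$$G=dt^2+\cosh^2t\;g=r^{-2}\big(dr^2+(1+r^2/4)^2g\big).$$

By the curvature formulas for a warped product, $(R_G)^{pq}_{ij}+\delta^{pq}_{ij}$ vanishes when any index is in the $t$ direction. Its remaining components are

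$$\rho^2(R_g)^{pq}_{ij}+(1-\tanh^2t)\,\delta^{pq}_{ij}=\rho^2(W_g)^{pq}_{ij}.$$

This tensor is trace-free. Therefore $\mathrm{Ric}_G=-mG$ and $W_G=\rho^2W_g$, so that $\operatorname{Pf}_\ell(W_G)=\rho^{2\ell}\operatorname{Pf}_\ell(W_g)$.

Moreover $\Delta_G=\partial_t^2+m\tanh t\,\partial_t+\rho^2\Delta_g$ and $\partial_t\rho=-\rho\tanh t$. For $u$ independent of $t$, it follows that

$$\big(\Delta_G+2j(m-2j)\big)(\rho^{2j}u)=\rho^{2j+2}\big(\Delta_g+2j(n-2j)\big)u .$$

Applying this for $j=\ell,\dots,k-1$ gives $U=\rho^m\,\mathcal W_{n+1}$. Since $\rho=r+O(r^3)$, we conclude that $\mathcal I(g)=\mathcal W_{n+1}$. ∎

In particular, the integral in (3.4) equals $\int_X\mathcal I(\bar g)\,dv_{\bar g}$ for every compactification $\bar g=x^2g$.
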